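\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[The Dirichlet problem for filtration equations]{A necessary and sufficient condition for the Dirichlet problem for degenerate and singular filtration equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bounded solutions of $\rho\,\p_tu=\Delta[G(u)]$, where $G$ is any continuous, nondecreasing, nonconstant function, in any domain having a Green function. We prove that all continuous Dirichlet data can be attained if and only if the Green potential of $\rho$ vanishes at the boundary, and we give the corresponding criterion at a single boundary point. We also classify all bounded solutions by their initial datum and their trace on a part of the boundary which does not depend on $G$.
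\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the boundary behavior of bounded solutions of
\begin{equation}\label{prob}
\left\{\begin{aligned}
\rho\,\p_tu&=\Delta[G(u)] &&\text{in } Q_T:=\Omega\times(0,T),\\
u&=u_0 &&\text{in } \Omega\times\{0\}.
\end{aligned}\right.
\end{equation}
Our standing hypotheses are the following.

\smallskip
{\bf H0.} $\Omega\subset\R^N$ is open and connected, and has a Green function $\Gamma$ for $-\Delta$. If $N=1$, it is bounded.

\smallskip
{\bf H1.} $\rho$ is continuous and positive in $\Omega$.

\smallskip
{\bf H2.} $G:\R\to\R$ is continuous, nondecreasing and nonconstant.

\smallskip
{\bf H3.} $u_0\in L^\infty(\Omega)$.

\smallskip\noindent
Every bounded domain satisfies {\bf H0}, and so does every domain if $N\ge3$. We write $\cS$ for the boundary of $\Omega$ in $\R^N\cup\{\infty\}$ and, for bounded $\Omega$, $d(x):=\operatorname{dist}(x,\cS)$. Hypothesis {\bf H2} covers the porous medium and fast diffusion equations, $G(u)=|u|^{m-1}u$ with $m>0$, and Stefan problems with any number of phases.

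Given $\varphi\in C(\cS\times[0,T])$, we ask for a solution such that
\begin{equation}\label{dir}
\lim_{(x,t)\to(x_0,t_0)}G(u(x,t))=G(\varphi(x_0,t_0))
\end{equation}
for $x_0\in\cS$ and $t_0\in(0,T]$. For strictly increasing $G$ this just means $u\to\varphi$.

Punzo and Strani \cite{PS} studied this question in bounded $C^3$ domains, for continuous $u_0$ and for a class of nonlinearities satisfying
\begin{equation}\label{GC1}
G\in C^1(\R),\qquad G(0)=0,\qquad G'(s)>0\ \text{ for } s\neq0 .
\end{equation}
They assumed that, for some $\hat\e>0$ and $\overline\rho\in C((0,\hat\e])$,
\begin{equation}\label{old}
\rho(x)\le\overline\rho(d(x))\ \text{ if } d(x)<\hat\e,\qquad \int_0^{\hat\e}\eta\,\overline\rho(\eta)\,d\eta<\infty .
\end{equation}
Using barriers designed for $\inf\rho>0$ or for bounded $\rho$, they obtained existence and uniqueness in three cases: $\inf G'>0$; $\varphi$ is independent of $t$ and compatible with $u_0$; $\varphi$ is positive and $u_0$ is bounded below by a positive constant near $\cS$. Boundary conditions of integral type had been imposed earlier in \cite{P}, where it is also shown that no boundary condition is needed if $\rho\ge\underline\rho(d)$ with $\int_0\eta\,\underline\rho(\eta)\,d\eta=\infty$. Conditions at infinity in $\R^N$ are treated in \cite{GMP}, in three analogous cases. More recently, Grillo, Ishige, Muratori and Punzo \cite{GIMP} proved, under {\bf H2} alone, that bounded solutions of $\p_tu=\Delta[G(u)]$ on a manifold are nonunique exactly when the manifold is stochastically incomplete. Their solutions satisfy a condition at infinity in an integral sense.

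For $\rho\equiv1$, rough domains have been considered. For the heat equation, a lateral point $(x_0,t_0)$ is regular if and only if $x_0$ is regular for the Laplacian \cite{BV}. Bj\"orn, Bj\"orn, Gianazza and Siljander \cite{BBGS} proved the same for the porous medium equation with $m>1$ and positive data; see \cite{A,KLL,Z} for earlier results. They left aside $m<1$, and raised the possibility that boundary regularity is different for solutions which change sign. For the $p$-parabolic equation a Wiener criterion has recently been given in \cite{AP}.

\smallskip
Under {\bf H0}--{\bf H3} only, we prove three results.

\smallskip\noindent$\bullet$
Problem \eqref{prob}, \eqref{dir} is solvable for all $u_0$ and $\varphi$ \emph{if and only if}
\begin{equation}\label{sharp}
\lim_{x\to x_0}\int_\Omega\Gamma(x,y)\rho(y)\,dy=0\qquad\text{for every } x_0\in\cS ,
\end{equation}
and the solution is unique (Theorems \ref{T-global} and \ref{T-uniq}). Condition \eqref{sharp} is strictly weaker than \eqref{old}. No restriction remains on the degeneracy of $G$, or on the sign, time dependence and compatibility of the data.

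\smallskip\noindent$\bullet$
A local form of \eqref{sharp} characterizes the individual points at which the data are attained (Theorem \ref{T-point}). For $\rho\equiv1$ and $x_0\ne\infty$ it is equivalent to the elliptic Wiener criterion, for every $G$ and for data of any sign.

\smallskip\noindent$\bullet$
Whether or not \eqref{sharp} holds, every bounded solution has a trace on a set $\Sigma$ of the Martin boundary determined by $\Omega$ and $\rho$. The trace can be prescribed arbitrarily and, together with $u_0$, it determines the solution (Theorems \ref{T-meas} and \ref{T-class}). The alternative found in \cite{GIMP,P} corresponds to whether $\Sigma$ is null or not. In smooth domains we compute $\Sigma$ for a large class of densities (Theorem \ref{T-sigma}).

\smallskip
Explicit barriers such as those of \cite{GMP,PS} need a lower bound for $G'$ as soon as they depend on time. We use instead exact solutions which start from a constant and have time-independent boundary values. They are monotone in time, hence controlled by their time averages, and these satisfy a linear elliptic inequality in which $G$ does not appear. Uniqueness comes from Krylov's maximum principle, applied to the time primitive of $G(u)$.

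Several ingredients are classical. The time primitive is a standard tool, used for instance in \cite{P}. The function $h$ below is that of Khas'minskii's test \cite{Kh}. Limits are identified by Minty's monotonicity argument. The set $\Sigma$ belongs to the linear theory of $\Delta-\rho$, and Lemma \ref{L-lin} and Theorem \ref{T-sigma} have close relatives in \cite{An,GH}.

Section 2 contains the definitions and the statements. The existence results are proved in Section 3, and the uniqueness and classification results in Section 4.

\section{Statement of the main results}

Hypotheses {\bf H0}--{\bf H3} are assumed throughout. We use the following notation:
\begin{itemize}
\item $\Omega_1\Subset\Omega_2\Subset\cdots$ are smooth bounded domains with union $\Omega$;
\item $J_K:=[G(-K),G(K)]$, and $|J_K|$ is its length;
\item a \emph{ball about} $x_0\in\cS$ is a set $\{|x-x_0|<r\}$, or $\{|x|>r\}$ if $x_0=\infty$.
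\end{itemize}
Limits at a point $(x_0,t_0)$ of functions defined almost everywhere are essential limits.

\subsection{Mathematical background}

\begin{definition}
A \emph{solution} of \eqref{prob} is a function $u\in L^\infty(Q_T)$ such that
\[
\iint_{Q_T}\big[\rho u\,\p_t\psi+G(u)\Delta\psi\big]\,dx\,dt+\int_\Omega\rho u_0\psi(\cdot,0)\,dx=0
\]
for all $\psi\in C_c^\infty(\Omega\times[0,T))$.
\end{definition}

We always take the representative for which $t\mapsto u(t)$ is weakly-$*$ continuous from $[0,T]$ to $L^\infty(\Omega)$. The definition is then equivalent to
\begin{equation}\label{dual}
\Delta U(\cdot,t)=\rho\,(u(t)-u_0)\quad(0\le t\le T),\qquad U(x,t):=\int_0^tG(u(x,s))\,ds .
\end{equation}
By elliptic regularity, $U$ is continuous in $\Omega\times[0,T]$, Lipschitz in $t$, and belongs to $W^{2,1}_q(\Omega_n\times(0,T))$ for all $n$ and $q<\infty$. In particular $G(u(x,\cdot)):=\p_tU(x,\cdot)$ is defined in $L^\infty(0,T)$ for \emph{every} $x$. For continuous $u$, Green's formula and \eqref{dual} give the very weak formulation used in \cite{PS}.

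We need three groups of facts from potential theory. For the first two see \cite[Chapters 6, 8, 9]{AG}. All are elementary if $N=1$.

\smallskip
{\bf P1.} For $f\in C(\cS)$ let $H_f$ be the Perron solution of the Laplace equation. A point $x_0\in\cS$ is \emph{regular} if $H_f(x)\to f(x_0)$ as $x\to x_0$, for all $f$. Irregular points form a set of harmonic measure zero. A bounded subharmonic function whose upper limit is $\le0$ on $\cS$, outside a set of harmonic measure zero, is $\le0$. If a positive superharmonic function tends to $0$ at $x_0$, then $x_0$ is regular (Bouligand). If $x_0$ is regular and $B$ is a ball about $x_0$, there is a harmonic function $q_B\ge0$ in $\Omega\cap B$ which tends to $0$ at $x_0$ and has lower limit $\ge1$ on $\Omega\cap\p B$. Indeed, regularity is local, and one can take the Perron solution in $\Omega\cap B$ with the subharmonic datum $|x-x_0|/r$, or $(r/|x|)^N$.

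\smallskip
{\bf P2.} Let $\cM$ be the Martin boundary of $\Omega$, endowed with harmonic measure, and let $Pf$ be the Poisson integral of $f\in L^\infty(\cM)$. We write $w^*(\xi)$ for the minimal fine limit of a function $w$ at $\xi\in\cM$. By the Fatou--Na\"{\i}m--Doob theorem, $(Pf)^*=f$ a.e., and $p^*=0$ a.e.\ for each Green potential $p\not\equiv\infty$. Every bounded harmonic function is a Poisson integral. Hence, if $s$ is bounded and subharmonic, $s^*$ exists a.e.\ and $s\le P[s^*]$.

\smallskip
{\bf P3.} Let $\Omega$ be bounded and $C^2$. Then $\cM=\cS$, harmonic measure is equivalent to surface measure $dS$, and {\bf P2} also holds for limits along the inner normal $\mathbf n(\xi)$. The Poisson kernel is at most $Cd(x)|x-\xi|^{-N}$. For fixed $x$, $\Gamma(x,y)$ is comparable with $d(y)$ near $\cS$. If $N\geq3$, then $\Gamma(x,y)\le Cd(x)|x-y|^{1-N}$. See \cite{D,W}.

\smallskip
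We use no property of minimal fine limits other than {\bf P2}. So in bounded $C^2$ domains they may be read everywhere as normal limits.

Let $h_n$ solve $\Delta h_n=\rho h_n$ in $\Omega_n$, with $h_n=1$ on $\p\Omega_n$. Then $0<h_{n+1}\le h_n\le1$, and $h:=\lim h_n$ is a $C^1$ solution of $\Delta h=\rho h$ with $0\le h\le1$. Comparison with $h_n$ shows that
\begin{equation}\label{max}
s\in C(\Omega),\quad s\le1,\quad\Delta s\ge\rho s\qquad\Longrightarrow\qquad s\le h .
\end{equation}
We set
\[
\Sigma:=\{\xi\in\cM:\ h^*(\xi)=1\}.
\]

\begin{definition}
A measurable function $g$ on $\Sigma\times(0,T)$ is \emph{admissible} if it takes values in some $J_K$. A solution $u$ \emph{has trace} $g$ if, for every $t\in[0,T]$,
\[
U(\cdot,t)^*=\int_0^tg(\cdot,s)\,ds\qquad\text{a.e.\ on }\Sigma .
\]
Functions $g$ which agree a.e.\ are identified.
\end{definition}

\subsection{Existence results}

We begin with measurable boundary data.

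\begin{theorem}\label{T-meas}
For every admissible $g$, problem \eqref{prob} has exactly one solution $u$ with trace $g$. For a.e.\ $\xi\in\Sigma$,
\begin{equation}\label{strong}
\int_0^T|G(u(x,t))-g(\xi,t)|\,dt\to0\qquad\text{as $x\to\xi$ minimally finely.}
\end{equation}
If \eqref{GC1} holds, then $u$ is continuous in $\Omega\times(0,T]$, and in $\Omega\times[0,T]$ when $u_0\in C(\Omega)$.
\end{theorem}

For $\varphi\in C(\cS\times[0,T])$ put $\Phi(\cdot,t):=H_{G(\varphi(\cdot,t))}$. The map $t\mapsto g(\cdot,t):=\Phi(\cdot,t)^*$ is continuous with values in $L^\infty(\cM)$, and its restriction to $\Sigma$ is admissible. We denote by $u_\varphi$ the solution with this trace. By Theorem \ref{T-uniq} below, it is the only candidate for a solution of the Dirichlet problem.

\begin{theorem}\label{T-point}
Let $K:=\max\{\|u_0\|_\infty,\|\varphi\|_\infty\}$ and
\[
\mu(\delta):=\max\{|G(\varphi(y,t))-G(\varphi(y,s))|:\ y\in\cS,\ |t-s|\le\delta\}.
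\]
For a.e.\ $(x,t)\in Q_T$ and all $\delta\in(0,t)$,
\begin{equation}\label{est}
|G(u_\varphi(x,t))-\Phi(x,t)|\le\mu(\delta)+\Big(|J_K|+\frac{2K}\delta\Big)(1-h(x)).
\end{equation}
Moreover, for $x_0\in\cS$ and $t_0\in(0,T]$ the following are equivalent:
\begin{itemize}
\item[(a)] $u_\varphi$ satisfies \eqref{dir} at $(x_0,t_0)$, for all $u_0$ and $\varphi$;
\item[(b)] $h(x)\to1$ as $x\to x_0$;
\item[(c)] $\int_{\Omega\cap B}\Gamma(x,y)\rho(y)\,dy\to0$ as $x\to x_0$, for some ball $B$ about $x_0$;
\item[(d)] $x_0$ is regular and, for some solution $u$ and some $0<t_1<t_2<T$, $G(u)$ has a limit $\ell(t)$ at $(x_0,t)$ for each $t\in[t_1,t_2]$, with $\ell(t_1)\ne\ell(t_2)$.
\end{itemize}
If $x_0\neq\infty$ and $\rho$ is bounded near $x_0$, they hold if and only if $x_0$ is regular.
\end{theorem}

Thus, at a regular point where (c) fails, no bounded solution at all has boundary values of $G(u)$ which vary continuously and nontrivially with time.

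\begin{theorem}\label{T-global}
Condition \eqref{sharp} holds if and only if, for all $u_0\in L^\infty(\Omega)$ and $\varphi\in C(\cS\times[0,T])$, problem \eqref{prob} has a solution satisfying \eqref{dir} on $\cS\times(0,T]$. In that case the solution is $u_\varphi$, and \eqref{dir} is uniform on $\cS\times[\tau,T]$ for each $\tau\in(0,T)$. One can take $\tau=0$ if $u_0(x)\to\varphi(x_0,0)$ as $x\to x_0$, for all $x_0\in\cS$.

In a bounded $C^2$ domain, \eqref{old} implies \eqref{sharp}.
\end{theorem}

In view of the continuity assertion in Theorem \ref{T-meas}, this contains the three existence theorems of \cite{PS}.

\begin{remark}
Condition \eqref{sharp} does not imply \eqref{old}. Let $\Omega$ be bounded and $C^2$, $N\ge3$, $0\in\cS$, and $\rho(x)=|x|^{-2}\sigma(|x|)$, where $\sigma$ is continuous, positive and bounded, and $\sigma(r)=1/|\log r|$ for small $r$. Looking along the normal at $0$, we see that \eqref{old} fails. On the other hand, by {\bf P3} and $d(x)\le|x|$, for any unit vector $e$,
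\[
\int_\Omega\Gamma(x,y)\rho(y)\,dy\le C\int_{\R^N}\frac{\sigma(|x||z|)}{|e-z|^{N-1}|z|^2}\,dz\to0\qquad\text{as }x\to0 .
\]
Near the other points of $\cS$ the density is bounded. So (a) holds everywhere, and \eqref{sharp} follows from Theorem \ref{T-global}.
\end{remark}

\begin{remark}
For $\Omega=\R^N$, $N\ge3$, condition \eqref{sharp} says that the Newtonian potential of $\rho$ vanishes at infinity. This holds if $\rho(x)\le\overline\rho(|x|)$ with $\int^\infty\eta\,\overline\rho(\eta)\,d\eta<\infty$. Hence the additional condition on the data in \cite[Remark 2.6(ii)]{GMP}, whose necessity was left open there, can be dropped, as can the positivity of the data.
\end{remark}

\begin{remark}
Under {\bf H2} alone, solutions may be discontinuous in the interior, even if $G$ is strictly increasing. Let $N\ge3$, $\rho\equiv1$, $T>1$, and define $G$ on $[0,1]$ by
\[
G(0)=0,\qquad G(e^{-r^2})=\int_r^\infty s^{1-N}\int_0^s\sigma^{N+1}e^{-\sigma^2}\,d\sigma\,ds .
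\]
A direct computation shows that $u=e^{-|x|^2/(1-t)}$ solves the equation for $t<1$. It tends to $0$ in $L^1$ as $t\uparrow1$, so its extension by zero is a solution. This solution is discontinuous at $(0,1)$.
\end{remark}

\subsection{Uniqueness results}

Condition \eqref{sharp} is not assumed in the next three theorems.

\begin{theorem}\label{T-uniq}
Let $\varphi\in C(\cS\times[0,T])$. Let $u$ be a solution of \eqref{prob} satisfying \eqref{dir} for all $t_0\in(0,T)$ and all $x_0\in\cS$ outside a set of harmonic measure zero. Then $u=u_\varphi$.
\end{theorem}

\begin{theorem}\label{T-class}
Every solution of \eqref{prob} has a trace. For each $u_0$, the map $u\mapsto g$ is a bijection from the set of all solutions onto the set of admissible functions, and ordered data $(u_0,g)$ give ordered solutions. In particular, \eqref{prob} has only one solution if and only if $\Sigma$ is null, that is, if and only if $h\equiv0$.
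\end{theorem}

\begin{theorem}\label{T-sigma}
Let $\Omega$ be bounded and $C^2$, let $\hat\e>0$ be small, and put
\[
I(\xi):=\int_0^{\hat\e}\eta\,\rho(\xi+\eta\,\mathbf n(\xi))\,d\eta\qquad(\xi\in\cS).
\]
Then $\Sigma\subset\{I<\infty\}$ up to a null set. The two sets agree up to a null set if, for some $C$,
\begin{equation}\label{harn}
\rho(y)\le C\rho(x)\qquad\text{whenever }|x-y|\le d(x)/2 .
\end{equation}
\end{theorem}

In particular, no boundary condition can be imposed if $I=\infty$ a.e. If $\rho$ is comparable with $\overline\rho(d)$, the integral condition in \eqref{old} is therefore necessary for \eqref{sharp}.

\section{Existence results: proofs}

\subsection{Preliminaries}

We shall use two results on the operator $\p_t-a\Delta$, where $a(x,t)$ is measurable and lies between two positive constants; see \cite[Chapter VII]{L}.

\smallskip\noindent
\emph{Krylov's maximum principle.} Let $Z\in W^{2,1}_{N+1}$ be continuous on the closure of a bounded cylinder. If $\p_tZ\le a\Delta Z$ a.e.\ and $Z\le0$ on the parabolic boundary, then $Z\le0$.

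\smallskip\noindent
\emph{The Krylov--Safonov growth lemma.} Put $\mathcal C_r:=B_r(0)\times(-r^2,0]$. Let $Z\ge0$ be $C^{2,1}$, with $\p_tZ\ge a\Delta Z$ in $\mathcal C_1$ and $|\{Z\ge1\}\cap\mathcal C_1|\ge\nu>0$. Then $Z\ge c$ in $\mathcal C_\theta$, where $c,\theta\in(0,1)$ depend only on $N$, $\nu$ and the bounds for $a$.

\smallskip
The first lemma is linear.

\begin{lemma}\label{L-lin}
{\rm(i)} $h^*=0$ a.e.\ on $\cM\setminus\Sigma$.

{\rm(ii)} Let $w\in C(\Omega)$ satisfy $a\le w\le b$ and $|\Delta w|\le A\rho$, for constants $a,b,A$. Then $w^*$ exists a.e.\ on $\Sigma$. If $f:\cM\to[a,b]$ is measurable and $f=w^*$ a.e.\ on $\Sigma$, then
\[
|w-Pf|\le(A+b-a)(1-h)\qquad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
(i) Let $c>0$, $E:=\{h^*>c\}$ and $s:=P\mathbf 1_E-(P[h^*]-h)/c$. Since $h\le P[h^*]$, we have $s\le1$. Since $cP\mathbf 1_E\le P[h^*]$, we have $s\le h/c$, so $\Delta s=\rho h/c\ge\rho s$. By \eqref{max}, $s\le h$. Hence $h^*\ge s^*=1$ a.e.\ on $E$, and we let $c\to0$.

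(ii) We may assume $a=0$. Put $C:=A+b$ and $z:=w-C(1-h)$. On the open set $\{z>0\}$ we have $C(1-h)<b$, that is, $Ch>A$. Thus $\Delta z\ge\rho(Ch-A)\ge0$ there, and $z_+$ is bounded and subharmonic in $\Omega$. Since $|z_+-w|\le C(1-h)$, the limit $w^*$ exists and equals $(z_+)^*$ a.e.\ on $\Sigma$. Since $z_+\le Ch$, (i) gives $(z_+)^*=0$ a.e.\ off $\Sigma$. Therefore $z\le P[(z_+)^*]\le Pf$, which is one of the two inequalities. The other follows by considering $b-w$ and $b-f$.
\end{proof}

\begin{lemma}\label{L-uniq}
Two solutions with the same initial datum and the same trace coincide.
\end{lemma}

\begin{proof}
Let $|u|,|\hat u|\le K$, and let $U,\hat U$ be as in \eqref{dual}. Lemma \ref{L-lin}(ii), with $f=0$, gives a constant $C>0$ such that
\begin{equation}\label{diff}
|U-\hat U|\le C(1-h)\qquad\text{in }\Omega\times[0,T].
\end{equation}
Fix $\e>0$. By {\bf H2} there is $\delta>0$ such that
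\[
r,s\in[-K,K],\quad G(r)-G(s)>\e\qquad\Longrightarrow\qquad r-s\ge2\delta .
\]
Put $\lambda:=\min\{1,\delta/C\}$, and let $z_n$ solve
\[
\Delta z_n=\lambda\rho z_n\ \text{ in }\Omega_n,\qquad z_n=C(1-h)\ \text{ on }\p\Omega_n .
\]
The function $1-h$ is a supersolution of this equation. So is $h_n^\lambda$, by concavity of $s\mapsto s^\lambda$. Hence $0\le z_n\le C\min\{1-h,h_n^\lambda\}$, and then $z_{n+1}\le z_n$ in $\Omega_n$. The limit $z$ is subharmonic and $0\le z\le C\min\{1-h,h^\lambda\}$. By Lemma \ref{L-lin}(i), $z^*=0$ a.e.\ on $\cM$, so $z\equiv0$.

In $\Omega_n\times(0,T)$ consider
\[
Z:=U-\hat U-2\e t-z_n .
\]
By \eqref{diff}, $Z\le0$ on the parabolic boundary. Both $\p_tZ$ and $\Delta Z$ are bounded. On the set $E:=\{G(u)-G(\hat u)>\e\}$,
\[
\Delta Z=\rho\,(u-\hat u-\lambda z_n)\ge\delta\min_{\overline\Omega_n}\rho>0,
\]
while $\p_tZ\le-\e$ off $E$. Let $a(x,t)$ be a large constant on $E$ and a small positive constant off $E$. Then $\p_tZ\le a\Delta Z$ a.e., and Krylov's maximum principle gives $Z\le0$. Letting $n\to\infty$ and then $\e\to0$, we get $U\le\hat U$. By symmetry $U=\hat U$, and $u=\hat u$ by \eqref{dual}.
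\end{proof}

\begin{lemma}\label{L-ex}
Let $g:\cM\times(0,T)\to J_K$ be measurable. Then \eqref{prob} has a solution $u$ whose trace is the restriction of $g$ to $\Sigma\times(0,T)$. Let $\hat u$ correspond in the same way to $(\hat u_0,\hat g)$.
\begin{itemize}
\item[(i)] If $u_0\le\hat u_0$, and $g\le\hat g$ on $\Sigma\times(0,T)$, then $u\le\hat u$.
\item[(ii)] If $u_0=\hat u_0$, then for every $x\in\Omega$
\[
\int_0^T|G(u(x,t))-G(\hat u(x,t))|\,dt\le P\Big[\int_0^T|g-\hat g|\,dt\Big](x).
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Approximation.} Enlarge $K$ so that $|u_0|\le K$ and $|J_K|>0$. We choose:
\begin{itemize}
\item smooth $G_n$, with $0<\inf G_n'\le\sup G_n'<\infty$ and $G_n(\pm K)=G(\pm K)$, converging to $G$ uniformly on $[-K,K]$, and in $C^1([-K,K])$ if $G\in C^1$;
\item $\rho_n\in C^\infty(\overline\Omega_n)$ with $|\rho_n-\rho|\le\rho/(2n)$;
\item $u_{0,n}\in C_c^\infty(\Omega_n)$, obtained by mollifying $u_0\mathbf 1_{\Omega_{n-1}}$ at a scale tending to $0$;
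\item $g_n$, obtained by setting $g=G_n(0)$ for $t\notin(2/n,T)$ and then mollifying in $t$ at scale $1/n$.
\end{itemize}
The function $F_n(\cdot,t):=P[g_n(\cdot,t)]$ is smooth, is harmonic in $x$, takes values in $J_K$, and equals $G_n(0)$ for $t<1/n$. So the uniformly parabolic problem
\begin{equation}\label{approx}
\left\{\begin{aligned}
\rho_n\p_tu_n&=\Delta[G_n(u_n)]&&\text{in }\Omega_n\times(0,T],\\
G_n(u_n)&=F_n&&\text{on }\p\Omega_n\times(0,T],\\
u_n&=u_{0,n}&&\text{in }\Omega_n\times\{0\}
\end{aligned}\right.
\end{equation}
has smooth compatible data. It has a smooth solution \cite[Chapter V]{LSU}, and $|u_n|\le K$. Put $v_n:=G_n(u_n)$ and $U_n:=\int_0^tv_n\,ds$, so that $\Delta U_n=\rho_n(u_n-u_{0,n})$.

For each $t$, the function $Y_n:=U_n-\int_0^tF_n\,ds$ vanishes on $\p\Omega_n$ and satisfies $|(\rho-\Delta)Y_n|\le C\rho$, with $C=4K+T|J_K|$. Since $(\rho-\Delta)(1-h)=\rho$, the maximum principle gives
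\begin{equation}\label{Yn}
\Big|U_n-\int_0^tF_n\,ds\Big|\le C(1-h).
\end{equation}

\emph{Passage to the limit.} Along a subsequence, $u_n\rightharpoonup u$ and $v_n\rightharpoonup v$ weakly-$*$, with $|u|\le K$ and $v\in J_K$. The $U_n$ are uniformly Lipschitz in $t$, and locally bounded in $C^{1,1/2}$ with respect to $x$. Hence $U_n\to U:=\int_0^tv\,ds$ and $\nabla U_n\to\nabla U$, locally uniformly in $\Omega\times[0,T]$, and $\Delta U=\rho(u-u_0)$. For $\psi\in C_c^\infty(Q_T)$,
\[
\iint\Delta U_n\,\p_tU_n\,\psi=\iint\Big[\frac12|\nabla U_n|^2\p_t\psi-\p_tU_n\,\nabla U_n\cdot\nabla\psi\Big].
\]
By mollification, the same identity holds for $U\in W^{2,1}_{2,\rm loc}$. The right-hand sides converge, hence so do the left-hand sides. As $u_{0,n}\to u_0$ in $L^1_{\rm loc}$, we obtain $\iint\rho u_nv_n\psi\to\iint\rho uv\psi$. We can therefore pass to the limit in $(u_n-k)(v_n-G_n(k))\ge0$. This gives, a.e.,
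\[
(u-k)(v-G(k))\ge0\qquad\text{for all rational }k\in[-K,K].
\]
Since $G$ is continuous and $v\in J_K$, it follows that $v=G(u)$. Thus $u$ is a solution. Finally, $\int_0^tg_n\,ds\to\int_0^tg\,ds$ uniformly, so \eqref{Yn} yields $|U-P[\int_0^tg\,ds]|\le C(1-h)$. Hence $u$ has the required trace.

\emph{Proof of {\rm(i)} and {\rm(ii)}.} By Lemma \ref{L-uniq}, $u$ depends neither on the choices made above nor on the values of $g$ off $\Sigma$. We make the same choices for both sets of data.

For (i), take $g=\hat g=G(0)$ off $\Sigma$. The data in \eqref{approx} are then ordered, so $u_n\le\hat u_n$, and $u\le\hat u$.

For (ii), Kato's inequality gives $\rho_n\p_t|u_n-\hat u_n|\le\Delta|v_n-\hat v_n|$. The initial data agree, so $\int_0^T|v_n-\hat v_n|\,dt$ is subharmonic in $\Omega_n$. It is at most $P[\int_0^T|g-\hat g|\,dt]$ on $\p\Omega_n$, hence in $\Omega_n$. For fixed $x$ this integral is the total variation of $(U_n-\hat U_n)(x,\cdot)$, and total variation is lower semicontinuous under uniform convergence.
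\end{proof}

By Lemmas \ref{L-uniq} and \ref{L-ex}(i), any two solutions with ordered initial data and ordered traces are ordered. We refer to this as \emph{comparison}. A constant $k$ is a solution with trace $G(k)$. Also, a solution with trace $g$, restricted to a time interval $(s,s')$, is a solution there with initial datum $u(s)$ and trace $g$.

The next lemma is the barrier estimate.

\begin{lemma}\label{L-bar}
Let $u$ be a solution with $|u|\le K$ and trace $g$. Let $f:\cM\to J_K$ be measurable, and let $0\le s<s'\le T$. If $g\ge f$ on $\Sigma\times(s,s')$, then for every $x\in\Omega$ and a.e.\ $t\in(s,s')$
\begin{equation}\label{bar}
G(u(x,t))\ge Pf(x)-\Big(|J_K|+\frac{2K}{t-s}\Big)(1-h(x)).
\end{equation}
If $g\le f$ on $\Sigma\times(s,s')$, the symmetric upper bound holds.
\end{lemma}

\begin{proof}
We may take $s=0$. Let $w$ be the solution on $(0,s')$ with initial datum $-K$ and time-independent trace $f$. By comparison, $-K\le w\le u$. For $\theta\in(0,s')$, the solution $w(\cdot,\cdot+\theta)$ has trace $f$ and initial datum $w(\theta)\ge-K$, so it lies above $w$. Thus $w$ is nondecreasing in time. Consequently $W:=\int_0^tG(w)\,d\tau$ is convex in $t$, and
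\[
G(u)\ge G(w)=\p_tW\ge W/t\qquad\text{a.e.}
\]
For fixed $t$, the function $W/t$ takes values in $J_K$, satisfies $|\Delta(W/t)|\le2K\rho/t$ by \eqref{dual}, and has limit $f$ a.e.\ on $\Sigma$. Lemma \ref{L-lin}(ii) now gives \eqref{bar} for a.e.\ $(x,t)$. Integrating over time intervals and using the continuity of $U$, we get it for every $x$. For the upper bound, start from the initial datum $K$.
\end{proof}

\begin{lemma}\label{L-loc}
Let $x_0\in\cS$ be regular and let $B$ be a ball about $x_0$. Suppose that some $V\in C(\Omega\cap B)$ satisfies $-\Delta V\ge\rho$ and has a finite limit at $x_0$. Then $h(x)\to1$ as $x\to x_0$.
\end{lemma}

\begin{proof}
Let $\e>0$. Shrinking $B$ and adding a constant to $V$, we may assume $0\le V\le\e$. We have $-\Delta(1-h_n)=\rho h_n\le\rho$ in $\Omega_n$, and $1-h_n=0$ on $\p\Omega_n$. With $q_B$ as in {\bf P1}, the maximum principle gives $1-h_n\le V+q_B$ in $\Omega_n\cap B$. Hence $\limsup_{x\to x_0}(1-h)\le\e$.
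\end{proof}

The last lemma concerns interior continuity. The argument is a well-known alternative of De Giorgi type, cf.\ \cite{CE,DiB,Z}. We include it because $\rho$ is only continuous.

\begin{lemma}\label{L-cont}
Under \eqref{GC1}, the solution of Lemma \ref{L-ex} is continuous in $\Omega\times(0,T]$. If $u_0\in C(\Omega)$, it is continuous in $\Omega\times[0,T]$.
\end{lemma}

\begin{proof}
Since $G$ is strictly increasing, it suffices to show that the $v_n$ are locally equicontinuous. Fix an open set $D\Subset\Omega$ and $\e>0$, and let $n$ be large. We have $G_n'\le L$ on $[-K,K]$, and $v=v_n$ solves
\begin{equation}\label{nondiv}
\p_tv=a\Delta v,\qquad a:=G_n'(u_n)/\rho_n .
\end{equation}
In $D\times(0,T]$ we have $0<a\le\Lambda$, and $a\ge a_\e>0$ where $|v|\ge\e$. The constants $L,\Lambda,a_\e$ do not depend on $n$.

We claim that there are $\theta,\gamma\in(0,1)$, independent of $n$, such that for every translate of $\mathcal C_r$ contained in $D\times(0,T]$
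\begin{equation}\label{osc}
\osc_{\mathcal C_r}v\ge4\e\qquad\Longrightarrow\qquad\osc_{\mathcal C_{\theta r}}v\le\osc_{\mathcal C_r}v-\gamma .
\end{equation}
By scaling and symmetry we may assume $r=1$ and $M:=\sup_{\mathcal C_1}v\ge2\e$. For $l\in J_K$ put $\Psi(s):=\int_s^K(l-G_n(\sigma))_+\,d\sigma$. Then
\[
(l-v)_+^2/(2L)\le\Psi(u_n)\le2K(l-v)_+ .
\]
Let $0\le\zeta\le1$ be a cutoff function vanishing on the parabolic boundary of $\mathcal C_1$. Multiplying \eqref{approx} by $-(l-v)_+\zeta^2$, we find
\[
\sup_t\int(l-v)_+^2\zeta^2+\iint\big|\nabla[(l-v)_+\zeta]\big|^2\le C\iint_{\{v<l\}}\big(|\nabla\zeta|^2+|\p_t\zeta|\big).
\]
Take $l_j=M-2\e+2^{-j}\e$, $r_j=\frac12+2^{-j-1}$ and $y_j=|\{v<l_j\}\cap\mathcal C_{r_j}|$. The parabolic Sobolev inequality gives $y_{j+1}\le C_\e^{j+1}y_j^{1+2/N}$. So there is $\nu>0$, independent of $n$, such that $y_0\le\nu$ implies $y_j\to0$. In that case $v\ge M-2\e$ in $\mathcal C_{1/2}$, and \eqref{osc} holds.

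If $y_0>\nu$, put $Z:=1-\e^{-3}(v-M+\e)_+^3$. Then $Z\ge0$, and $Z=1$ on a set of measure at least $\nu$. Since $M-\e\ge\e$, we have $\p_tZ\ge\max\{a,a_\e\}\Delta Z$. The growth lemma gives $v\le M-\gamma$ in some $\mathcal C_\theta$, and \eqref{osc} holds again.

After at most $1+|J_K|/\gamma$ applications of \eqref{osc}, the oscillation is below $4\e$. This proves local equicontinuity for $t>0$.

Finally, let $u_0$ be continuous and $x_1\in D$. Then $v_n(\cdot,0)\to G(u_0)$ uniformly in $D$. For $A$ large, independent of $n$, and $n$ large, the maximum principle for \eqref{nondiv} gives
\[
|v_n-G(u_0(x_1))|\le\e+A\big(|x-x_1|^2+2N\Lambda t\big)\qquad\text{in }D\times[0,T].
\]
This proves continuity at $(x_1,0)$.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[\bf Proof of Theorem \ref{T-meas}]
By Lemmas \ref{L-uniq}, \ref{L-ex} and \ref{L-cont}, only \eqref{strong} is left. Extend $g$ by $G(0)$ off $\Sigma$. Divide $(0,T)$ into $2^k$ equal intervals, and let $g^k$ be obtained by averaging $g$ in time over each of them. Write $\|\cdot\|$ for the norm of $L^1(0,T)$. Then $e_k(\xi):=\|g(\xi,\cdot)-g^k(\xi,\cdot)\|\to0$ for a.e.\ $\xi$.

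Let $u^k$ be the solution with data $(u_0,g^k)$, and $F^k(\cdot,t):=P[g^k(\cdot,t)]$. By Lemma \ref{L-ex}(ii),
\begin{align*}
\|G(u(x,\cdot))-g(\xi,\cdot)\|\le{}&Pe_k(x)+\|G(u^k(x,\cdot))-F^k(x,\cdot)\|\\
&+\|F^k(x,\cdot)-g^k(\xi,\cdot)\|+e_k(\xi).
\end{align*}
Apply both bounds of Lemma \ref{L-bar} on each of the $2^k$ intervals. By dominated convergence, the second term tends to $0$ as $h(x)\to1$. By {\bf P2}, for a.e.\ $\xi$ the first term tends to $e_k(\xi)$ and the third to $0$. So, for a.e.\ $\xi\in\Sigma$ and all $k$, the upper limit of the left-hand side is at most $2e_k(\xi)$. We conclude by letting $k\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-point}]
By comparison, $|u_\varphi|\le K$. For rational $s<s'$ in $[0,T]$, let $m(y):=\min_{[s,s']}G(\varphi(y,\cdot))$ and apply Lemma \ref{L-bar} with $f=(H_m)^*$. For $t\in(s,s')$ we have $Pf=H_m\ge\Phi(\cdot,t)-\mu(s'-s)$. Letting $s\to t-\delta$ and $s'\downarrow t$, we get the lower bound in \eqref{est}. The upper bound is obtained in the same way.

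\smallskip
(b)$\Rightarrow$(c). The function $1-h$ is nonnegative and $-\Delta(1-h)=\rho h$. The Riesz decomposition gives
\begin{equation}\label{riesz}
\int_\Omega\Gamma(x,y)\rho(y)h(y)\,dy\le1-h(x).
\end{equation}
It suffices to choose $B$ so that $h\ge1/2$ in $\Omega\cap B$.

\smallskip
(c)$\Rightarrow$(b). The integral in (c) is a positive superharmonic function $V$ which tends to $0$ at $x_0$. So $x_0$ is regular. Moreover $-\Delta V=\rho\mathbf 1_B$, so $V$ is continuous and Lemma \ref{L-loc} applies.

\smallskip
(b)$\Rightarrow$(a) and (d). By the two previous steps, $x_0$ is regular. Hence $\Phi(x,t)\to G(\varphi(x_0,t_0))$ as $(x,t)\to(x_0,t_0)$. Pass to this limit in \eqref{est}, and then let $\delta\to0$. This proves (a), for every $t_0\in(0,T]$. Choosing $\varphi$ such that $G(\varphi(x_0,\cdot))$ is nonconstant, we get (d).

\smallskip
(d)$\Rightarrow$(b). Suppose that $\ell(t_1)>\ell(t_2)$, the other case being symmetric. Choose $r_2<r_1$ with $\ell(t_2)<G(r_2)<G(r_1)<\ell(t_1)$. Then $u\ge r_1$ a.e.\ near $(x_0,t_1)$, and $u\le r_2$ a.e.\ near $(x_0,t_2)$. By weak-$*$ continuity, $u(t_1)-u(t_2)\ge r_1-r_2$ near $x_0$. By \eqref{dual},
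\[
V:=\frac{U(\cdot,t_2)-U(\cdot,t_1)}{r_1-r_2}
\]
satisfies $-\Delta V\ge\rho$ near $x_0$. The limits in (d) are joint in $(x,t)$, so $\ell$ is continuous and, by compactness, the convergence is uniform on $[t_1,t_2]$. Thus $V$ has a limit at $x_0$, and Lemma \ref{L-loc} applies.

\smallskip
(a)$\Rightarrow$(b). Fix $r_1<r_2$ with $G(r_1)<G(r_2)$. Let $w$ be the solution with initial datum $r_1$ and trace $G(r_2)$. As in Lemma \ref{L-bar}, $r_1\le w\le r_2$ and $w$ is nondecreasing in time.

Given $\theta\in(0,t_0)$, take $u_0=r_1$ and a continuous $\varphi=\varphi(t)\in[r_1,r_2]$, equal to $r_1$ on $[0,t_0-\theta]$ and to $r_2$ at $t_0$. By comparison, $u_\varphi=r_1$ up to time $t_0-\theta$, and $u_\varphi(t)\le w(t-t_0+\theta)$ afterwards. By (a) and the monotonicity of $w$, $G(w)\to G(r_2)$ as $x\to x_0$, uniformly for $t\in(\theta,T)$. Since $\theta$ is arbitrary,
\[
0\le Y(x):=\int_0^T\big[G(r_2)-G(w(x,t))\big]\,dt\to0\qquad\text{as }x\to x_0 .
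\]
Now $-\Delta Y=\rho\,(w(T)-r_1)$, and $Y\ge T[G(r_2)-G(w(T))]$ by monotonicity. Therefore
\[
-\Delta Y+\rho Y\ge c\rho,\qquad c:=\min_{r_1\le r\le r_2}\big\{r-r_1+T[G(r_2)-G(r)]\big\}>0 .
\]
By \eqref{max}, $1-Y/c\le h$, and (b) follows.

\smallskip
Finally, let $x_0\neq\infty$ be regular and let $\rho$ be bounded near $x_0$. Then (b) follows from Lemma \ref{L-loc}, with $V=-C|x|^2$. The converse is contained in (d).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-global}]
If \eqref{sharp} holds, then (c) holds at every point of $\cS$. So $u_\varphi$ satisfies \eqref{dir} on $\cS\times(0,T]$, and by compactness it does so uniformly on $\cS\times[\tau,T]$.

Conversely, suppose that the Dirichlet problem is always solvable. By Theorem \ref{T-uniq}, whose proof does not use the present theorem, the solution is $u_\varphi$. So (a), and hence (b), holds at every point of $\cS$. By the strong maximum principle $h>0$, and then $\inf_\Omega h>0$ because $\Omega\cup\cS$ is compact. Now \eqref{riesz} gives \eqref{sharp}.

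Next assume \eqref{sharp}, and let $u_0(x)\to\varphi(x_0,0)$ as $x\to x_0$. Subtracting a constant from $u$ and translating $G$, we may assume $\varphi(x_0,0)=0$. Let $\e>0$. The point $x_0$ is regular, so $\Phi\to G(0)$ at $(x_0,0)$. Hence there are a ball $B$ about $x_0$ and $\tau>0$ such that, for large $n$, the data of \eqref{approx} satisfy
\[
|G_n(u_{0,n})-G(0)|\le\e,\qquad|F_n-G(0)|\le\e\qquad\text{in }(\Omega\cap B)\times[0,\tau].
\]
The maximum principle for \eqref{nondiv} gives $|v_n-G(0)|\le\e+|J_K|q_B$ in $(\Omega_n\cap B)\times(0,\tau)$. The same bound follows for $G(u_\varphi)$. Thus \eqref{dir} holds at $(x_0,0)$. If this is so for all $x_0$, compactness gives uniformity on $\cS\times[0,T]$.

Finally, let $\Omega$ be bounded and $C^2$, and assume \eqref{old}. Decreasing $\hat\e$, we may suppose that $d$ is $C^2$, with $|\Delta d|\le\kappa$, in $\{d<\hat\e\}$. Define
\[
\phi(r):=\int_0^r\int_s^{\hat\e}e^{\kappa(\eta-s)}\,\overline\rho(\eta)\,d\eta\,ds .
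\]
By \eqref{old}, $\phi$ is finite and $\phi(0^+)=0$. The function $V:=\phi(d)$ satisfies
\[
\Delta V\le\phi''(d)+\kappa\phi'(d)=-\overline\rho(d)\le-\rho ;
\]
a function with these properties is also used in \cite{P,PS}. Lemma \ref{L-loc} gives (b) at every point of $\cS$, and \eqref{sharp} follows as above.
\end{proof}

\section{Uniqueness results: proofs}

\begin{proof}[\bf Proof of Theorem \ref{T-uniq}]
Fix $t\in[0,T]$, and put
\[
f:=\int_0^tG(\varphi(\cdot,s))\,ds\in C(\cS),\qquad w:=U(\cdot,t)-H_f .
\]
Then $|w|\le b$ and $|\Delta w|\le A\rho$ for some constants $A,b$. Let $x_0$ be a regular point outside the exceptional set. There \eqref{dir} is uniform on compact subsets of $(0,T)$, and $G(u)$ is bounded. Hence $w(x)\to0$ as $x\to x_0$.

As in the proof of Lemma \ref{L-lin}(ii), the two functions
\[
\big(\pm w-(A+b)(1-h)\big)_+
\]
are bounded and subharmonic. They are at most $|w|$, so they vanish identically by {\bf P1}. Thus $w^*=0$ on $\Sigma$. Since $H_f=\int_0^t\Phi(\cdot,s)\,ds=P[\int_0^t\Phi(\cdot,s)^*\,ds]$, the solution $u$ has the same trace as $u_\varphi$. By Lemma \ref{L-uniq}, $u=u_\varphi$.
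\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-class}]
Let $u$ be a solution with $|u|\le K$. By \eqref{dual} and Lemma \ref{L-lin}(ii), outside one null subset of $\Sigma$ the limit $U(\cdot,t)^*(\xi)$ exists for all rational $t$. The difference quotients of $U$ in time lie in $J_K$. Hence the limit exists for all $t$, and is a Lipschitz function of $t$ vanishing at $t=0$. Its time derivative $g$ is measurable, takes values in $J_K$, and is the trace of $u$.

The map $u\mapsto g$ is injective by Lemma \ref{L-uniq}. Surjectivity and the order property follow from Lemma \ref{L-ex}. As $G$ is nonconstant, there is only one admissible function exactly when $\Sigma$ is null. By Lemma \ref{L-lin}(i) and $0\le h\le P[h^*]$, this is equivalent to $h\equiv0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-sigma}]
By \eqref{riesz} and {\bf P3}, $\int_\Omega\rho(y)h(y)d(y)\,dy<\infty$. Fubini's theorem in normal coordinates gives
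\[
\int_0^{\hat\e}\eta\,(\rho h)(\xi+\eta\,\mathbf n(\xi))\,d\eta<\infty\qquad\text{for a.e.\ }\xi\in\cS .
\]
For a.e.\ $\xi\in\Sigma$, $h$ tends to $1$ along the normal. Hence $I(\xi)<\infty$.

Now assume \eqref{harn}. Fix $k>0$, and put $E:=\{I\le k\}$ and $D:=\{P\mathbf 1_E>1/2\}\subset\Omega$. By the bound for the Poisson kernel, there is $\alpha>1$ such that, for every $y\in\Omega$, the set $\{\xi:|\xi-y|\ge\alpha d(y)\}$ has harmonic measure at most $1/4$ at $y$. The same bound then gives
\[
\int_{E\cap\{|\xi-y|<\alpha d(y)\}}dS(\xi)\ge c\,d(y)^{N-1}\qquad\text{for }y\in D .
\]
Let $\mathcal K_\xi:=\{y\in\Omega:|\xi-y|<\alpha d(y),\ d(y)<\hat\e\}$. A point $y\in\mathcal K_\xi$ can be joined to $\xi+d(y)\mathbf n(\xi)$ by a bounded number of steps of the kind allowed in \eqref{harn}. So $\rho(y)\le C\rho(\xi+d(y)\mathbf n(\xi))$. Moreover, $\mathcal K_\xi\cap\{d=\eta\}$ has area at most $C\eta^{N-1}$. By Fubini's theorem and the coarea formula,
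\begin{align*}
\int_{D\cap\{d<\hat\e\}}\rho(y)d(y)\,dy&\le C\int_E\int_{\mathcal K_\xi}\rho(y)d(y)^{2-N}\,dy\,dS(\xi)\\
&\le C\int_EI\,dS<\infty .
\end{align*}
Thus $p:=\int_D\Gamma(\cdot,y)\rho(y)\,dy$ is a finite, continuous Green potential. The function $s:=2P\mathbf 1_E-1-p$ satisfies $s\le1$ in $\Omega$ and $s\le0$ off $D$. So $\Delta s=\rho\mathbf 1_D\ge\rho s$, and $s\le h$ by \eqref{max}. Since $s^*=1$ a.e.\ on $E$, we have $E\subset\Sigma$ up to a null set. We conclude by letting $k\to\infty$.
\end{proof}

\end{document}
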